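\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newtheorem{tm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\centerline{\LARGE\bfseries Gaussian fluctuations of the strongly connected giant}
\smallskip
\centerline{\LARGE\bfseries in an inhomogeneous random digraph}
\vskip 2.5em
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a random digraph on $n$ vertices with independent arcs, whose probabilities are $O(1/n)$ and form a quantitatively irreducible matrix with Perron root $1+\e$. We prove that the order and the excess of the largest strongly connected component are jointly asymptotically normal whenever $\e^3n\to\infty$. The centering and covariance are explicit, and the range of $\e$ is best possible. The result covers all irreducible models with finitely many types and all bounded, irreducible, almost everywhere continuous kernels. Its homogeneous case proves a conjecture of Pittel and Poole.
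\end{abstract}

\smallskip\noindent
{\bfseries key words:} inhomogeneous digraph, giant component, central limit theorem, barely supercritical phase.

\section{Introduction}

Let $N_1$ be the number of vertices in the largest strongly connected component of a sparse random digraph with independent arcs. For a fixed irreducible model with finitely many vertex types, Bloznelis, G\"otze and Jaworski \cite{BGJ} proved that $N_1=\rho n+o_P(n)$, where $\rho$ is the probability that a forward and a backward branching process with a common root both survive. Cao and Olvera-Cravioto \cite{CO} extended this to general kernels, in the framework of Bollob\'as, Janson and Riordan \cite{BJR}. These results do not determine the error term, and near the critical point they say only that $N_1=o_P(n)$.

We find the order and the limit law of the error term, from the moment the giant leaves the critical window. If the matrix of arc probabilities has Perron root $1+\e$ and $\e^3n\to\infty$, then $N_1$ is of order $\e^2n$ and has Gaussian fluctuations of order $\sqrt{\e n}$. This holds jointly with the excess (arcs minus vertices) of the giant. All other components have $O_P(1/\e)$ vertices.

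Such questions have been studied for the homogeneous digraphs $D(n,p)$ and $D(n,m)$. Their phase transition was found by Karp \cite{Karp} and {\L}uczak \cite{L}. {\L}uczak and Seierstad \cite{LS} showed that $N_1=(4+o_P(1))\e^2n$ when $\e\to0$ and $\e^3n\to\infty$, and the critical window is treated in \cite{Cou,GS}. Pittel and Poole \cite{PP} proved joint normality of the numbers of vertices and arcs, in the giant and in the $(1,1)$-core, when $\e$ tends to a positive constant. They conjectured that normality for the core persists for all $\e\gg n^{-1/3}$. Corollary \ref{C1} confirms this, for both the core and the giant. For the undirected graph $G(n,p)$, normality in this range is due to Pittel and Wormald \cite{PW}; see also \cite{BR}. Central limit theorems for undirected inhomogeneous graphs with a strictly supercritical limiting kernel can be found in \cite{BBS,Cl,MS}.

The forward and backward explorations of a digraph are dependent, and we do not try to follow them jointly. We show that the centered size of the giant is approximately the logarithmic derivative of its own law under a suitable random deletion of vertices. This gives a differential equation whose only solution is Gaussian. Our starting point is a two-sided version of Ball's Wald identity for epidemics \cite{Ball}. The idea of deriving normality by varying the number of vertices was used for $G(n,p)$ by R\'ath \cite{Rath}.

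Section 2 states the result for finitely many types, and Section 3 for general matrices and kernels. Section 4 contains the proofs.

\section{The finite dimensional model}

{\bf 2.1.} Let $V=\{1,\dots,n\}$, and let ${\cal D}$ contain each arc $(u,v)\in V^2$ independently with probability $a_{uv}$. Let $\lambda=1+\e>1$ be the Perron root of $A=(a_{uv})$, and let $\phi,\psi$ be non-negative eigenvectors with $A\phi=\lambda\phi$, $A^T\psi=\lambda\psi$. All of these depend on $n$.

By a {\it component} we mean a strongly connected component. We write $N_1$ and $\ell_1$ for the order and excess of the largest one, and $N_2$ for the order of the second largest. The {\it core} (or $(1,1)$-core) is the maximal subgraph in which all in-degrees and out-degrees are positive. Its order and excess are denoted by $N_0$ and $\ell_0$.

Products, functions and inequalities of vectors are taken coordinatewise, and $\ip zw=\sum_vz_vw_v$. Let $x,y\in[0,1]^V$ be the maximal solutions of
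\[
x=1-e^{-A^Tx},\qquad y=1-e^{-Ay}.
\]
These are the survival probabilities of the backward and forward Poisson branching processes. The centering constants are
\[
\mu_1=\ip xy,\qquad \mu_2=\ip x{Ay-y}.
\]
To define the covariance, take $s=(s_1,s_2)\in{\mathbb R}^2$, put $\mu=s_1\mu_1+s_2\mu_2$, and let $U,U^*$ solve the linear systems
\begin{equation}\label{U}
\begin{aligned}
U&=b+A((1-x)U),& b&=s_1y+s_2(Ay-y),\\
U^*&=b^*+A^T((1-y)U^*),\qquad& b^*&=s_1x+s_2(A^Tx-x).
\end{aligned}
\end{equation}
Under our assumptions the solutions exist and are unique (Lemma \ref{L1}). Set
\begin{equation}\label{gh}
\begin{aligned}
g&=xU+yU^*-(s_1-s_2)xy,\\
h&=(1-x)U+(1-y)U^*+(s_1-s_2)(1-x)(1-y)+s_2,\\
\sigma^2(s)&=\ip gh-s_2\mu .
\end{aligned}
\end{equation}
Then $\sigma^2$ is a quadratic form in $s$. Define a symmetric $2\times2$ matrix $\Sigma_n$ and a random vector $T_n$ by
\[
t^T\Sigma_nt=\frac{\sigma^2(\e t_1,t_2)}{\e^3n},\qquad
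T_n=\Bigl(\frac{N_1-\mu_1}{\sqrt{\e n}},\ \frac{\ell_1-\mu_2}{\sqrt{\e^3n}}\Bigr).
\]

{\bf 2.2.} In the model of \cite{BGJ} there is a fixed finite set of types, $n_i$ vertices have type $i$, and $a_{uv}=p_{ij}/n$ when $u,v$ have types $i,j$. We let ${\mathbb P}_n=(p_{ij})$ depend on $n$ and assume that
\begin{equation}\label{fin}
n_i/n\to q_i>0,\qquad {\mathbb P}_n\to{\mathbb P},\qquad {\mathbb P}\text{ is irreducible}.
\end{equation}
No rate of convergence is required. The vectors of 2.1 are now constant on types, and $\mu_1/n$ is the number $\rho$ of \cite{BGJ} evaluated at ${\mathbb P}_n$ and $(n_i/n)$.

\begin{tm}\label{T1}
Suppose that (\ref{fin}) holds and $\e^3n\to\infty$.

{\rm(i)} We have $\mu_1\asymp\e^2n$, $\sigma^2(1,0)\asymp\e n$, $\Sigma_n=O(1)$, and
\[
\E e^{i\ip t{T_n}}-e^{-t^T\Sigma_nt/2}\to0\qquad\text{for every }t\in{\mathbb R}^2 .
\]
In particular, $(N_1-\mu_1)/\sigma(1,0)$ converges in distribution to ${\cal N}(0,1)$.

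{\rm(ii)} We have $N_0-N_1=O_P(1/\e)$, $\ell_0-\ell_1=O_P(1)$ and $N_2=O_P(1/\e)$. Hence {\rm(i)} also holds for the core.

{\rm(iii)} If $\e\to0$, then $\mu_1\sim4\e^2n_*$, $\mu_2\sim4\e^3n_*$ and
\[
\frac n{n_*}\,\Sigma_n\to\Sigma_*=\begin{pmatrix}40&60\\60&92\end{pmatrix},
\qquad\text{where}\quad
n_*=\frac{\ip\phi\psi^3}{\ip{\phi^2}\psi\ip\phi{\psi^2}}\asymp n .
\]
\end{tm}

Thus the limit law of the young giant depends on the inhomogeneity only through $n_*$.

\medskip\noindent
{\it Remark.} The condition $\e^3n\to\infty$ is necessary. The estimates of $\mu_1$ and $\sigma^2(1,0)$ hold for all $\e>0$. If $\e^3n$ is bounded along a subsequence, then $(N_1-\mu_1)/\sigma(1,0)$ is bounded below along it, and so is not asymptotically standard normal.

\begin{cor}\label{C1}
Let $\e\to0$, $\e^3n\to\infty$, and let $\theta>0$ solve $1-\theta=e^{-(1+\e)\theta}$. In $D(n,p)$ with $(n-1)p=1+\e$, and in $D(n,m)$ with $m=(1+\e)n$, we have for $j=0,1$
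\[
\Bigl(\frac{N_j-\theta^2n}{\sqrt{\e n}},\ \frac{\ell_j-\e\theta^2n}{\sqrt{\e^3n}}\Bigr)
\ \xrightarrow{\ d\ }\ {\cal N}(0,\Sigma_*).
\]
\end{cor}

Pittel and Poole expand their covariance for fixed $\e$ as $\e\downarrow0$. The arXiv version of \cite{PP} reports the constants $40$, $60$ and $272/3$. Our last constant differs; it is computed in (\ref{92}).

\section{The general model}

The proof uses neither vertex types nor a limiting kernel. Let $K\ge2$ be an integer and $a_*=\max a_{uv}$. We call $A$ {\it $K$-regular} if there is a partition $V=V_0\cup B$ such that
\begin{equation}\label{reg}
a_*\le\frac Kn,\qquad a_*|B|\le1-\frac1K,\qquad
\sum_{j=1}^K(A^j)_{uv}\ge\frac1{Kn}\quad\text{for all }u,v\in V_0 .
\end{equation}
The exceptional set $B$ allows a positive fraction of vertices with arbitrarily small expected degrees.

\begin{tm}\label{T2}
Fix $K$. Statements {\rm(i)--(iii)} of Theorem \ref{T1} hold for every sequence of $K$-regular matrices with $\e^3n\to\infty$.
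\end{tm}

Condition (\ref{fin}) implies (\ref{reg}) with $B=\emptyset$, for some $K$ and all large $n$. So Theorem \ref{T1} is a special case. The Remark applies to Theorem \ref{T2} too.

Now let $Q$ be a Borel probability measure on a separable metric space $S$. A kernel $\kappa\ge0$ on $S^2$ is {\it irreducible} if $\kappa=0$ a.e.\ on $S'\times(S\setminus S')$ implies $Q(S')\in\{0,1\}$.

\begin{cor}\label{C2}
Let $\kappa$ be bounded, irreducible, a.e.\ continuous and not a.e.\ zero. Let the vertices have types $t_v\in S$ whose empirical distribution converges weakly to $Q$, and let $a_{uv}=c_n\kappa(t_u,t_v)/n$ with $c_n\to1$. If $\e^3n\to\infty$, then {\rm(i)--(iii)} hold.
\end{cor}

For random types one applies this conditionally on the types. Boundedness is used throughout the proof, and we make no claim about unbounded kernels.

\section{Proof}

We prove Theorem \ref{T2} in 4.1--4.7 and the corollaries in 4.8. Positive constants $c,C$ depend only on $K$, and on $p$ when an $L^p$ norm $\|\cdot\|_p$ of a random variable is involved. For a vector $z$ we write $\|z\|=\max|z_v|$, and $[z]$ is the diagonal matrix with diagonal $z$. Put
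\[
\omega=\e n^{1/3},\qquad \delta=\omega^{-3/2}=(\e^3n)^{-1/2},\qquad \ba=A^Tx,\qquad\bb=Ay .
\]
Note that $1<\lambda\le na_*\le K$, so $|V_0|\ge n/K$, and that $A1_B\le1-1/K$. Since (\ref{reg}) is invariant under transposition, each statement below has a mirror version with all arcs reversed. We use these freely.

\medskip\noindent
{\bf 4.1. The branching equations.} In this part we need only $\e>0$. For a vector $z\ge0$ and a number $r\ge0$,
\begin{equation}\label{H}
cAz-r\le z\le Az+r\quad\Longrightarrow\quad\|z\|\le C\bigl(\min\nolimits_{V_0}z+r\bigr).
\end{equation}
Indeed, the left inequality gives $A^jz\le C(z+r)$ for $j\le K$, so $n^{-1}\sum_{V_0}z_v\le C(\min_{V_0}z+r)$ by (\ref{reg}). The right inequality gives $\|z\|\le(1-1/K)\|z\|+Kn^{-1}\sum_{V_0}z_v+r$.

We normalize $\|\phi\|=\|\psi\|=1$. By (\ref{H}), $\phi,\psi\ge c$ on $V_0$.

\begin{lm}\label{L1}
{\rm(a)} $c\e\phi\le y\le\bb\le C\e$.

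{\rm(b)} For $J=[1-y]A$ and $J=A[1-y]$, all row and column sums of $\sum_{j\ge0}J^j$ are at most $C/\e$.

{\rm(c)} If $0\le z\le K$, then $\|z\|\,\|z-\bb\|\le C\|z-A(1-e^{-z})\|$.
\end{lm}

\begin{proof}
The vector $z=\e\phi/K$ satisfies $A(1-e^{-z})\ge z$. Hence $\bb\ge z$ and $y\ge c\e\phi$. By (\ref{H}), $\bb\ge c\|\bb\|$ on $V_0$. Therefore
\begin{equation}\label{pair}
\e n\|\bb\|\ge\e\ip\psi y=\ip\psi{\bb-y}\ge cn\|\bb\|^2,
\end{equation}
which proves (a).

Let $0\le z\le K$, $m=\min_{V_0}z$ and $q=\int_0^1e^{-tz-(1-t)\bb}dt$. Suppose $m>0$. We have $q\bb\le(1-cz)y$. Thus, for $J=[q]A$, the vector $y-Jy$ is non-negative, and at least $cm\e$ on $V_0$. If $c'$ is small, $w=y/\e+c'm1_B$ satisfies $0\le w\le C$ and $w-Jw\ge cm$ on all of $V$. Summing, we get $\sum_jJ^j1\le C/m$. So all entries of $\Omega=A\sum_{j\ge0}J^j$ are at most $C/(mn)$. The matrices
\[
(I-[q]A)^{-1}=I+[q]\Omega,\qquad (I-A[q])^{-1}=I+\Omega[q]
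\]
then have row and column sums at most $C/m$. The choice $z=\bb$ gives (b).

For (c), put $r=\|z-A(1-e^{-z})\|$. Since $(I-A[q])(z-\bb)=z-A(1-e^{-z})$, we have $m\|z-\bb\|\le Cr$, trivially so if $m=0$. Also $\|z-\bb\|\le K$, and $\|z\|\le C(m+r)$ by (\ref{H}).
\end{proof}

By the lemma $\mu_1\asymp\e^2n$. For $s_1=O(\e)$ and $s_2=O(1)$ it gives
\begin{equation}\label{sizes}
b,\,b^*,\,g=O(\e^2),\qquad U,\,U^*,\,h=O(\e),\qquad \mu,\,\sigma^2(s)=O(\e^3n).
\end{equation}
For $s=(1,0)$ we have $U\ge c\e\sum_j(1-\|x\|)^j\phi\ge c\phi$ and $U^*\ge x$. Hence $g\ge c\e\phi\psi$ and $h\ge e^{-2K}$. This proves the deterministic claims of (i).

\smallskip
{\it Proof of (iii).} We first show that $\|z-Az/\lambda\|\le r$ implies $z=t\phi+O(r)$ for some number $t$. Take $t=\min_{V_0}z/\phi$ and $z'=z-t\phi$. The negative part $z'_-$ vanishes on $V_0$ and satisfies $z'_-\le Az'_-+r$, so $z'_-\le Kr$. Now apply (\ref{H}) to $z'+Kr$. In particular, $\phi$ and $\psi$ are unique up to scaling.

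For this computation only, rescale $\phi,\psi$ by factors of order one so that $\ip\phi\psi=\ip{\phi^2}\psi=\ip\phi{\psi^2}=n_*$. We have $y=t\phi+O(\e^2)$ with $t\asymp\e$. The equality in (\ref{pair}) gives $y=2\e\phi+O(\e^2)$, and likewise $x=2\e\psi+O(\e^2)$. The formulas for $\mu_1,\mu_2$ follow.

Let $s=(\e t_1,t_2)$. By (\ref{U}) and (\ref{sizes}), $U=t'\phi+O(\e^2)$ for some $t'=O(\e)$. Pairing (\ref{U}) with $\psi$ gives $\ip\psi b=\lambda\ip\psi{xU}-\e\ip\psi U$, whence $t'=2\e(t_1+t_2)+O(\e^2)$. The same holds for $U^*$, with $\psi$ in place of $\phi$. Thus
\[
g=(8t_1+12t_2)\e^2\phi\psi+O(\e^3),\qquad h=\e t_1+\e(2t_1+4t_2)(\phi+\psi)+O(\e^2),
\]
and
\begin{equation}\label{92}
\frac{\sigma^2(s)}{\e^3n_*}\to(8t_1+12t_2)(5t_1+8t_2)-4t_2(t_1+t_2)=40t_1^2+120t_1t_2+92t_2^2 .
\end{equation}

\medskip\noindent
{\bf 4.2. Planting a cycle.} From now on $\omega\to\infty$. Let $D$ be the multidigraph whose arc multiplicities $m_{uv}$ are independent Poisson variables with means $a_{uv}$. Merging parallel arcs removes $O_P(1)$ arcs and preserves the vertex sets of the components and the core. The resulting digraph is at total variation distance $o(1)$ from ${\cal D}$, as the squared Hellinger distance is $O(\sum a_{uv}^3)=O(1/n)$. So we may work with $D$.

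Let $L=\lfloor\sqrt\omega/\e\rfloor$, and let $\gamma>0$ be a small constant. Let ${\cal C}$ be the family of directed cycles on $V$ with length in $[L/2,L]$ and at least $\gamma L$ vertices in $V_0$. The weight of a walk or cycle is the product of the $a_{uv}$ along it.

\begin{lm}\label{L2}
Choose $Z\in{\cal C}$ independently of $D$, with probability proportional to its weight. Let $D+Z$ be $D$ with the arcs of $Z$ added. Then the total variation distance between $D+Z$ and $D$ tends to zero.
\end{lm}

\begin{proof}
Let $\Pi(D)=\sum_{Z\in{\cal C}}\prod_{(u,v)\in Z}m_{uv}$ and $\Theta=\E\Pi$. By Poisson size-biasing, the law of $D+Z$ has density $\Pi/\Theta$ with respect to that of $D$. So it suffices to prove that $\E\Pi^2\le(1+o(1))\Theta^2$.

We have $A^j1\le A^j1_{V_0}+(1-1/K)A^{j-1}1$ and $1_{V_0}\le C\phi$. By induction $A^j1\le C\lambda^j$, so $(A^j)_{uv}\le C\lambda^j/n$ for $j\ge1$. Iterating the same inequality $m$ times,
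\[
\lambda^j\phi\le A^j1\le\sum_{0\le i<m}A^{j-i}1_{V_0}+C(1-1/K)^m\lambda^j .
\]
Take $m\ge K$ to be a large constant, sum over $V_0$, and close the walks using (\ref{reg}). This gives $\sum_{|i|\le m}{\rm tr}\,A^{j+i}\ge c\lambda^j$ for $j\ge m$.

Let $L/2\le j\le L$. Closed walks of length $j$ that repeat a vertex have total weight at most $Cj^2\lambda^j/n=o(\lambda^j)$. Those with fewer than $\gamma L$ visits to $V_0$ have total weight at most $\sum_{i\le2\gamma j}\binom jiK^i(1-1/K)^{j-i}$, which is $o(1)$ for small $\gamma$. Hence
\[
\Theta\ge\frac cL\sum_{L/2\le j\le L}\lambda^j\ge\frac{c\lambda^L}{\sqrt\omega}\to\infty .
\]
Finally, $\E\Pi^2/\Theta=\E\Pi(D+Z)$. Fix $Z$. A cycle that uses both added arcs and arcs of $D$ consists of $i\ge1$ segments of $Z$ joined by $i$ paths of $D$. There are at most $L^{2i}$ choices of the ordered segments and $L^i$ choices of the path lengths. Since $L^3/n\le\omega^{-3/2}$,
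\[
\E\Pi(D+Z)\le\Theta+1+\lambda^L\sum_{i\ge1}(CL^3/n)^i=(1+o(1))\Theta.\qedhere
\]
\end{proof}

We condition on $Z$ and use the same letter for its vertex set. After enlarging $K$,
\begin{equation}\label{Z}
\sqrt\omega/K\le\e|Z\cap V_0|\le\e|Z|\le K\sqrt\omega .
\end{equation}
Let $X$ be the set of vertices reachable from $Z$ in $D$, and $Y$ the set of vertices from which $Z$ is reachable. Both contain $Z$. Let $H$ be the subgraph of $D$ induced by $X\cap Y$, with $N$ vertices and $e(H)$ arcs, and put $\ell=e(H)+|Z|-N$. The component of $D+Z$ containing $Z$ has order $N$ and excess $\ell$. We shall show that, for every sequence of cycles satisfying (\ref{Z}),
\begin{gather}
\text{the limit in (i) holds with $(N,\ell)$ in place of $(N_1,\ell_1)$,}\label{goal1}\\
\text{the core of $D+Z$ has order $N+O_P(1/\e)$ and excess $\ell+O_P(1)$.}\label{goal2}
\end{gather}
Every component with more than one vertex lies in the core, and $\mu_1\gg\sqrt{\e n}\gg1/\e$. So these statements show that the component of $Z$ is the largest with high probability, and they imply Theorem \ref{T2}. In 4.3 and 4.4, $Z$ may be any set satisfying (\ref{Z}).

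\medskip\noindent
{\bf 4.3. Exact identities and concentration.} We identify $X,Y$ with their indicator vectors and put
\[
\alpha=A^TX,\qquad\beta=AY,\qquad\hat x=1-e^{-\alpha},\qquad\hat y=1-e^{-\beta},
\]
\[
\xi=1-(1-X)e^{\alpha},\qquad\eta=1-(1-Y)e^{\beta},\qquad\zeta=1-(1-\xi)(1-\eta).
\]
These vectors are bounded, and
\begin{equation}\label{XY}
X=\hat x+e^{-\alpha}\xi,\qquad Y=\hat y+e^{-\beta}\eta,\qquad
XY=\hat x\hat y+e^{-\alpha}\xi+e^{-\beta}\eta-e^{-\alpha-\beta}\zeta .
\end{equation}
Let $V'=V\setminus Z$. A superscript $I\subset V'$ (or $v\in V'$) means that a quantity is evaluated in $D-I$ (or $D-v$).

The set $I$ misses $X$ exactly when there is no arc from $X^I$ to $I$, and then $X=X^I$. Given $D-I$, this has probability $\exp(-\ip{1_I}{A^TX^I})$. The mirror event for $Y$ is conditionally independent of it. Hence, for any function $F$,
\begin{equation}\label{id1}
\E F(X)\prod_{v\in I}(1-\xi_v)=\E F(X^I),\qquad
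\E F(X,Y)\prod_{v\in I}(1-\zeta_v)=\E F(X^I,Y^I).
\end{equation}
For $v\in V'$, obtain $D_{\xi,v}$ from $D$ by deleting the arcs from $X^v$ to $v$. Obtain $D_{\eta,v}$ by deleting those from $v$ to $Y^v$, and $D_{\zeta,v}$ by deleting both kinds. The same argument gives, for bounded $F$,
\begin{equation}\label{id2}
\E\chi_vF(D)=\E\bigl(F(D)-F(D_{\chi,v})\bigr),\qquad\chi\in\{\xi,\eta,\zeta\}.
\end{equation}
In $D_{\chi,v}$ no walk from $Z$ to $Z$ visits $v$. Therefore $H(D_{\chi,v})=H^v$ in all three cases, so $\xi_v$, $\eta_v$ and $\zeta_v$ have the same conditional expectation given $H$.

\begin{lm}\label{L3}
Let $\Gamma=1+n^{1/3}(\|\alpha-\ba\|+\|\beta-\bb\|)$. For every $p\ge2$ and every deterministic $w$ with $\|w\|\le1$,
\begin{gather}
\|\ip w\xi\|_p+\|\ip w{X-\hat x}\|_p+\|\ip w\zeta\|_2\le C\sqrt{\e n},\qquad \|\Gamma\|_p\le C,\label{mom}\\
\E|X|\le C\e n,\qquad\|N\|_2\le C\e^2n,\qquad\sum_{v\in V'}\E|X\setminus X^v|\le Cn\sqrt\omega,\label{mom2}\\
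\|A^T(w(X-x))\|=O_P(n^{-1/3}).\label{mom3}
\end{gather}
\end{lm}

\begin{proof}
We may assume $p\ge6$. Put $m_p=\bigl\||X|\bigr\|_p$ and $M=m_p^{1/2}+|Z|$. We use the standard epidemic martingale (compare \cite{Ball,MS}). Explore $X$ from $Z$, giving each reached vertex $u$ in turn one unit of time, during which its arcs $(u,v)$ arrive at rates $a_{uv}$. Let $\alpha_v(t)$ be the intensity directed at $v$ up to time $t$. For $v\in V'$, the process
\[
1-{\mathbb I}\{v\text{ is not reached by time }t\}\,e^{\alpha_v(t)}
\]
is a martingale of finite variation that starts at $0$ and ends at $\xi_v$. It jumps only when $v$ is reached, by at most $e^K$, and distinct vertices have no common jumps. The Burkholder--Davis--Gundy inequality gives $\|\ip w\xi\|_p\le CM$. Next,
\begin{equation}\label{series}
|\ip w{\alpha^j\xi}|\le\sum_{u_1,\dots,u_j\in V}\Bigl|\sum_vw_va_{u_1v}\cdots a_{u_jv}\xi_v\Bigr|,
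\end{equation}
and the right side has $L^p$ norm at most $K^jCM$. Summing the exponential series, we get $\|\ip w{X-\hat x}\|_p\le CM$.

Put $z=A^T\hat x$, $\tau=\alpha-z$ and $r=Kn^{-1}\sum|\tau_v|$. Then $\|\tau_v\|_p$ and $\|r\|_p$ are at most $CM/n$, and $\|z-A^T(1-e^{-z})\|\le r$. Since $\|\ba\|\ge c\e$, Lemma \ref{L1}(c) gives
\begin{equation}\label{dich}
\min(\|z\|,\|z-\ba\|)\le Cr/\e .
\end{equation}
As $|X|\le n\|z\|+nr+\ip1{X-\hat x}$, we obtain $m_p\le C\e n+CM/\e$. By (\ref{Z}) this forces $m_p\le C\e n$ and $M\le C\sqrt{\e n}$.

Now $\max|\tau_v|$ has $L^p$ norm at most $Cn^{1/p}M/n\le Cn^{-1/3}$, and $\|r/\e\|_p\le Cn^{-1/3}$. By (\ref{dich}), $\min(\|\alpha\|,\|\alpha-\ba\|)$ has $L^p$ norm at most $Cn^{-1/3}$. If $\|\alpha\|>\e/2$, then $\|\alpha-\ba\|$ is at most $C$ times this minimum. Otherwise it is at most $C\omega n^{-1/3}$. So the bound on $\Gamma$ follows from
\begin{equation}\label{small}
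\PP(\|\alpha\|\le\e/2)\le e^{-c\sqrt\omega}.
\end{equation}
To prove this, let $t=\e\phi/(4K)$. By (\ref{id1}), the positive variable $\prod_{v\in V'}(1-t_v\xi_v)$ has mean $1$. We have $1-t_v+t_ve^{\alpha_v}\ge e^{t_v\alpha_v}$ and $\ip t\alpha=\lambda\ip tX$. So the logarithm of this variable is at least
\[
\sum_{v\notin X}t_v\alpha_v-\sum_{v\in X\setminus Z}(t_v+t_v^2)\ge\sum_{v\in Z}t_v+\sum_{v\in X}t_v(\e-\alpha_v-t_v).
\]
If $\|\alpha\|\le\e/2$, this is at least $c\sqrt\omega$. Markov's inequality gives (\ref{small}).

By (\ref{id1}) the variables $\zeta_v$, $v\in V'$, are centered and orthogonal. Also $\zeta^2\le C(X+Y+\alpha+\beta)$. This completes (\ref{mom}).

The argument of (\ref{series}) applies equally to $e^{-\alpha-\beta}\zeta$ with $p=2$. So (\ref{XY}) gives $\|N\|_2\le C(\e^2n+\sqrt{\e n})\le C\e^2n$. By (\ref{id1}) and the Cauchy--Schwarz inequality,
\[
\sum_{v\in V'}\E|X\setminus X^v|=\E\,\ip1{X-x}\sum_{v\in V'}\xi_v\le Cn^{2/3}\sqrt{\e n}=Cn\sqrt\omega .
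\]
For (\ref{mom3}), bound $A^T(w(X-\hat x))$ in the same way as $\tau$, and use $\|\hat x-x\|\le\Gamma n^{-1/3}$.
\end{proof}

\noindent
{\bf 4.4. An approximate identity for the giant.} For $v\in V'$ let $d_v$ be the number of arcs from $X^v$ to $v$, and put
\[
R=\sum_{v\in V'}Y_v(d_v-1)_+ .
\]
Both $N$ and $R$ increase with $D$. Both are functions of $H$, since every path from $Z$ to a vertex of $Y$ lies in $H$. The difference $\ell-R$ counts the arcs from $X$ to $Z$, together with the arcs from $X\setminus X^v$ to $v$ for $v\in Y\setminus Z$. Neither $X_u$ nor $X^v$ depends on $m_{uv}$, so (\ref{Z}) and (\ref{mom2}) give
\begin{equation}\label{lR}
\E|\ell-R|\le C\sqrt\omega .
\end{equation}
Let $\Xi=e(H)-\ip X{AY}=\sum_{u,v}X_uY_v(m_{uv}-a_{uv})$. The product $X_uY_v$ does not depend on $m_{uv}$, and when it vanishes neither does $H$. So, for a bounded function $f$ of $H$, the effect of multiplying $A$ by $e^t$ is
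\begin{equation}\label{arc}
\frac d{dt}\E_{e^tA}f\Big|_{t=0}=\E f\sum_{u,v}(m_{uv}-a_{uv})=\E f\Xi .
\end{equation}

\begin{lm}\label{L4}
Let $|s_1|\le K\e$, $|s_2|\le1$ and $W=s_1N+s_2R$. Let $f$ be a function of $W$ with $|f|\le1$ and Lipschitz constant at most $\delta$. Put $\Delta_v=\E(f-f^v)$. Then
\[
\E(W-\mu)f=s_2\E f\Xi+\sum_{v\in V'}(h_v-s_2)\Delta_v+O(\omega^{5/4}).
\]
\end{lm}

\begin{proof}
We first establish two estimates. The first is
\begin{equation}\label{infl}
\sum_{v\in V'}\E|f-f^v|\le C\omega n^{1/3}.
\end{equation}
The second is that, for deterministic functions $G_v$ on $[0,K]^2$ with Lipschitz constants $O(1)$ and for $\chi\in\{\xi,\eta,\xi\eta\}$,
\begin{equation}\label{repl}
\sum_{v\in V'}\E f\chi_vG_v(\alpha_v,\beta_v)=\sum_{v\in V'}G_v(\ba_v,\bb_v)\Delta_v+O(\omega^{5/4}).
\end{equation}

{\it Proof of (\ref{infl}).} Let $\Lambda=\e N+R$. By monotonicity, $|f-f^v|\le K\delta(\Lambda-\Lambda^v)$. We have $\Lambda=\e|Z|+\sum_{u\in V'}\Lambda_u$, where $\Lambda_u=Y_u(\e X_u+(d_u-1)_+)$. Put
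\[
\Psi_u=\hat y_u(\e\hat x_u+\alpha_u-\hat x_u),\qquad \bar\Psi_u=y_u(\e x_u+\ba_u-x_u).
\]
Given $D-u$, the variable $d_u$ is Poisson and independent of $Y_u$, so $\E(\Lambda_u\mid D-u)=\Psi_u^u$. The same holds in $D-v$. By (\ref{id1}), $\E\Lambda_u=\E(1-\zeta_u)\Psi_u\le C\e^3$, and for $v\ne u$
\[
\E(\Lambda_u-\Lambda_u^v)=\E(1-\zeta_u)\zeta_v\Psi_u=\E(1-\zeta_u)\zeta_v(\Psi_u-\bar\Psi_u).
\]
Since $\|\alpha\|,\|\beta\|\le C\e\Gamma$, we have $|\Psi_u-\bar\Psi_u|\le C\e^2n^{-1/3}\Gamma^3$. Sum over $v$, apply Cauchy--Schwarz and (\ref{mom}), and then sum over $u$. This gives
\[
\sum_{v\in V'}\E(\Lambda-\Lambda^v)\le C\e^3n+C\e^2n^{2/3}\sqrt{\e n}\le C\omega^{5/2}n^{1/3},
\]
and (\ref{infl}) follows.

\smallskip
{\it Proof of (\ref{repl}).} As $\xi\eta=\xi+\eta-\zeta$, it suffices to treat $\chi\in\{\xi,\eta,\zeta\}$. By (\ref{id2}), $\E f\chi_v=\Delta_v$, so we may assume $G_v(\ba_v,\bb_v)=0$. Write $G_v(D)$ for $G_v(\alpha_v,\beta_v)$. Again by (\ref{id2}),
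\[
\E f\chi_vG_v(D)=\E(f-f^v)G_v(D)+\E f^v\bigl(G_v(D)-G_v(D_{\chi,v})\bigr).
\]
We have $X^v\subset X(D_{\chi,v})\subset X$, and similarly for $Y$. So the second term is at most $Cn^{-1}\E(|X\setminus X^v|+|Y\setminus Y^v|)$ in absolute value. These bounds sum to $O(\sqrt\omega)$ by (\ref{mom2}).

In the first term $|G_v(D)|\le C\Gamma n^{-1/3}$. On the event $\Gamma\le\omega^{1/4}$ we use (\ref{infl}) and get a total of $O(\omega^{5/4})$. On its complement we use $\sum_v|f-f^v|\le2N$ and get at most
\[
Cn^{-1/3}\|N\|_2\,\|\Gamma\,{\mathbb I}\{\Gamma>\omega^{1/4}\}\|_2\le C\omega^2\cdot\omega^{-2}\|\Gamma^9\|_2=O(1).
\]

\smallskip
{\it Expansion of $W$.} By (\ref{lR}) we may replace the factor $W-\mu$ by $s_1N+s_2\ell-\mu$. Write $s_0=s_1-s_2$. Since $\ell=\Xi+\ip X{AY}-\ip XY+|Z|$, we have exactly
\begin{equation}\label{exp}
\begin{aligned}
s_1N+s_2\ell-\mu={}&s_2\Xi+\ip b{X-x}+\ip{b^*}{Y-y}\\
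&+s_2|Z|+\ip{s_2(\alpha-\ba)+s_0(X-x)}{Y-y}.
\end{aligned}
\end{equation}
We multiply by $f$ and take expectations term by term. By (\ref{U}), (\ref{XY}) and $U=O(\e)$,
\[
\ip b{X-x}=\ip U{X-x-(1-x)(\alpha-\ba)}=\sum_{v\in V'}U_ve^{-\alpha_v}\xi_v+O(\omega\Gamma^2).
\]
By (\ref{repl}), this term contributes $\sum_{V'}(1-x_v)U_v\Delta_v+O(\omega^{5/4})$. Likewise $\ip{b^*}{Y-y}$ contributes $\sum_{V'}(1-y_v)U^*_v\Delta_v+O(\omega^{5/4})$.

In the last scalar product of (\ref{exp}), each $v\in Z$ gives $-s_2+O(\e\Gamma)$. These terms cancel $s_2|Z|$ up to $O(\sqrt\omega\,\Gamma)$. A vertex $v\in V'$ gives
\[
(\pi_v+s_0e^{-\alpha_v}\xi_v)(\hat y_v-y_v+e^{-\beta_v}\eta_v),\qquad
\pi_v=s_2(\alpha_v-\ba_v)+s_0(\hat x_v-x_v).
\]
As a function of $\alpha_v$, $\pi_v$ vanishes at $\ba_v$ and has derivative $s_2(1-e^{-\alpha_v})+s_1e^{-\alpha_v}$. Hence $|\pi_v|\le C\e\Gamma^2n^{-1/3}$ and $\sum\pi_v(\hat y_v-y_v)=O(\omega\Gamma^3)$. The coefficients of $\xi_v$ and of $\eta_v$ vanish at $(\ba_v,\bb_v)$, while that of $\xi_v\eta_v$ equals $s_0(1-x_v)(1-y_v)$ there. Applying (\ref{repl}) and comparing with (\ref{gh}) completes the proof.
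\end{proof}

\noindent
{\bf 4.5. Thinning.} Fix $s=(-\e,s_2)$ with $0\le s_2\le c_0$, where $c_0\in(0,1]$ is so small that $h\le0$. Such a constant exists because $h$ is linear in $s$, is at least $e^{-2K}$ at $(1,0)$, and is $O(\e)$ at $(0,1)$.

For $t\in[0,1]$ put $k=t\delta h=O(\e\delta)$. Form a random set $\tilde V$ by keeping $Z$ and keeping each $v\in V'$ independently with probability $e^{k_v-t\delta s_2}$. Let $\tilde A$ be the restriction of $e^{t\delta s_2}A$ to $\tilde V$. A tilde marks the quantities of 2.1 computed from $\tilde A$ with the same $s$, and $\tilde\alpha=\tilde A^T\tilde x$, $\tilde\beta=\tilde A\tilde y$.

\begin{lm}\label{L5}
Uniformly in $t$, with probability $1-O(n^{-10})$ the matrix $\tilde A$ is $2K$-regular with exceptional set $B\cap\tilde V$, and
\[
|\tilde V|\sim n,\qquad\tilde\e\sim\e,\qquad\tilde h=h+O(\e\delta)\ \text{ on }\tilde V,\qquad
\tilde\mu=\mu+t\delta\sigma^2(s)+o(1/\delta).
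\]
\end{lm}

\begin{proof}
Let $\vartheta=e^{t\delta s_2}1_{\tilde V}$. Its coordinates are independent, have variance $O(\delta)$, and have mean $e^{k_v}$ outside $Z$. We have $\delta n\ge c\sqrt n$ and $\e^2\delta n=\sqrt{\e n}\ge n^{1/3}$, so $\sqrt{\delta n}\log n=o(\e\delta n)$. Also $\delta|Z|=o(\e\delta n)$. By Bernstein's inequality, for any deterministic $z$ we have, with probability at least $1-e^{-c\log^2n}$,
\begin{equation}\label{bern}
\ip\vartheta z=\ip{1+k}z+o(\e\delta n\|z\|),\qquad
\tilde Az=A((1+k)z)+o(\e\delta\|z\|)\ \text{ on }\tilde V .
\end{equation}
We shall use this, and its mirror version, for $O(n)$ deterministic vectors.

\smallskip
{\it Regularity and the Perron root.} Taking $z=1$ gives $|\tilde V|\sim n$. Taking the columns of $A,\dots,A^{K-1}$ gives $\tilde A^j=A^j+o(1/n)$ entrywise for $j\le K$. So $\tilde A$ is $2K$-regular.

Next, $\tilde A\phi=\lambda\phi+O(\e\delta)$ and $\tilde A1_B\le1-1/(2K)$. For a large constant $C'$, the vectors $z^\pm=\phi\pm C'\e\delta1_B$ therefore satisfy
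\[
\tilde Az^+\le\lambda\phi+C'\e\delta\le(\lambda+C\e\delta)z^+,\qquad
\tilde Az^-\ge\lambda\phi-C'\e\delta\ge(\lambda-C\e\delta)z^- .
\]
Testing with $z^+>0$ and with the positive part of $z^-$ gives $\tilde\e=\e+O(\e\delta)$. Hence Lemma \ref{L1} applies to $\tilde A$.

\smallskip
{\it The vector $\tilde h$.} By (\ref{bern}), $\bb-\tilde A(1-e^{-\bb})=O(\e^2\delta)$. Lemma \ref{L1}(c) gives $\tilde\beta=\bb+O(\e\delta)$, and likewise $\tilde\alpha=\ba+O(\e\delta)$. It follows that $\tilde b=b+O(\e^2\delta)$ and, by (\ref{bern}) for $(1-x)U$,
\[
U-\tilde b-\tilde A((1-\tilde x)U)=O(\e^2\delta).
\]
By Lemma \ref{L1}(b), $\tilde U=U+O(\e\delta)$. The same holds for $U^*$, and hence for $h$.

\smallskip
{\it The centering $\tilde\mu$.} Define $\dot x,\dot y$ by
\[
\dot x=kx+(1-x)A^T\dot x,\qquad\dot y=ky+(1-y)A\dot y .
\]
Both are $O(\e\delta)$ by Lemma \ref{L1}(b). For $z=\bb+A\dot y$, (\ref{bern}) and Taylor's formula give $\tilde A(1-e^{-z})=z+o(\e^2\delta)$. We already know that $\tilde\beta-z=O(\e\delta)$. Therefore
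\[
\tilde\beta-z=\tilde A\bigl((1-\tilde y)(\tilde\beta-z)\bigr)+o(\e^2\delta).
\]
By Lemma \ref{L1}(b), $\tilde\beta=\bb+A\dot y+o(\e\delta)$. Likewise $\tilde\alpha=\ba+A^T\dot x+o(\e\delta)$.

We have $\mu=\sum_v\Phi(\ba_v,\bb_v)$, where
\[
\Phi(a,a')=(1-e^{-a})\bigl(s_1(1-e^{-a'})+s_2(a'-1+e^{-a'})\bigr).
\]
For arguments of size $O(\e)$, the derivatives of $\Phi$ of order $j\le2$ are $O(\e^{3-j})$. Since $\e^3n\delta=1/\delta$, (\ref{bern}) gives
\begin{align*}
e^{t\delta s_2}\tilde\mu&=\ip{1+k}{\Phi(\ba+A^T\dot x,\bb+A\dot y)}+o(1/\delta)\\
&=\mu+\ip b{\dot x}+\ip{b^*}{\dot y}-(s_1-s_2)\ip k{xy}+o(1/\delta).
\end{align*}
By (\ref{U}), $\ip b{\dot x}=\ip U{kx}$ and $\ip{b^*}{\dot y}=\ip{U^*}{ky}$. So the right side equals $\mu+t\delta\ip gh+o(1/\delta)$. Dividing by $e^{t\delta s_2}$ proves the lemma.
\end{proof}

\noindent
{\bf 4.6. Proof of (\ref{goal1}).} By (\ref{lR}) we may replace $\ell$ by $R$. By passing to subsequences we may assume that $\Sigma_n\to\Sigma$. Keep $s$ as in 4.5 with $s_2$ fixed, and put $\hat W=\delta(W-\mu)$ and $\varsigma=\lim\delta^2\sigma^2(s)$. Let $\E_t$ denote expectation when we first sample $\tilde V$ and then the Poisson digraph with matrix $\tilde A$. Thus $\E_0=\E$.

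Let $f=\varphi(\hat W)$, where $\varphi$ and $\varphi'$ are bounded. Differentiate the arc rates using (\ref{arc}), and differentiate the retention probabilities. This gives
\[
\frac d{dt}\E_tf=\delta\,\E_t\Bigl(s_2f\Xi+\sum_{v\in\tilde V\setminus Z}(h_v-s_2)(f-f^v)\Bigr),
\]
where $\Xi$ is formed with $\tilde A$. Condition on $\tilde V$. Outside the event of Lemma \ref{L5} the conditional expectations here, and that of $|W-\mu|$, are $O(n)$, so their contribution is negligible. On that event (\ref{Z}) holds for $\tilde A$ with $2K$, and Lemmas \ref{L3} and \ref{L4} apply. Replacing $h$ by $\tilde h$ changes the conditional expectation of the sum by $O(\e\delta\sqrt{\e n})=O(1)$, by $\Delta_v=\E f\xi_v$ and (\ref{mom}). Lemmas \ref{L4} and \ref{L5} now give
\begin{equation}\label{ode}
\frac d{dt}\E_t\varphi(\hat W)=\E_t(\hat W-t\varsigma)\varphi(\hat W)+o(1).
\end{equation}
This is uniform in $t\in[0,1]$ and in $\varphi$, given bounds on $\varphi$ and $\varphi'$.

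Pass to a subsequence along which the law of $\hat W$ at $t=0$ converges vaguely to a measure $\nu$. For $\varphi\in C^1$ of compact support, put $\varphi_t(w)=\varphi(w)e^{-tw+\varsigma t^2/2}$. By (\ref{ode}), the total derivative of $\E_t\varphi_t(\hat W)$ tends to zero uniformly. Hence, for every $t$, the law of $\hat W$ at time $t$ converges vaguely to
\[
\nu_t(dw)=e^{tw-\varsigma t^2/2}\,\nu(dw).
\]
Integrating (\ref{ode}) with $\varphi=\tanh$ gives $\int_0^1\E_t|\hat W|\,dt=O(1)$. By Fatou's lemma, for almost every $t$ these laws are tight along a further subsequence, so $\nu_t$ has mass one. Thus
\[
\int e^{tw}\nu(dw)=e^{\varsigma t^2/2}
\]
for almost all $t\in(0,1)$, and by convexity for all. Log-convexity gives $\varsigma\ge0$. A measure is determined by its Laplace transform on an open set where the transform is finite, so $\nu={\cal N}(0,\varsigma)$.

We have shown that $\ip{(-1,s_2)}{T'_n}$ has the required normal limit for every $s_2\in[0,c_0]$, where $T'_n=(\delta\e(N-\mu_1),\delta(R-\mu_2))$. In particular $T'_n$ is tight. Each of its limit laws has Laplace transform $\exp(z^T\Sigma z/2)$ on the open cone generated by these directions. By log-convexity $\Sigma$ is positive semidefinite, and by uniqueness the limit law is ${\cal N}(0,\Sigma)$. This proves (\ref{goal1}).

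\medskip\noindent
{\bf 4.7. Proof of (\ref{goal2}).} Let $X^+$ be the set of vertices reachable in $D$ from $Z$ or from a cycle, and let $Y^+$ be its mirror image. The core of $D+Z$ is induced by $X^+\cap Y^+$. Put
\[
F=X^+\setminus X,\qquad P=F\cap Y^+,\qquad P^*=(Y^+\setminus Y)\cap X^+ .
\]
The core vertices outside $X\cap Y$ form the set $P\cup P^*$.

The vector $w=\e(I-A^T[1-x])^{-1}1$ satisfies $0\le w\le C$. By (\ref{mom3}), with high probability $J=A^T[1-X]$ satisfies $w-Jw\ge\e/2$. In that case all entries of $\sum_{j\ge1}J^j$ are at most $C/(\e n)$. Given $X$, the arcs with tails outside $X$ have their original law. So, for such $X$, the expected number of vertices on cycles outside $X$ is $O(1/\e)$. Every vertex of $F$ lies on such a cycle or is reached from one by a path outside $X$ sharing no arc with it. Therefore $|F|=O_P(\e^{-2})$. By symmetry and (\ref{mom2}), $|Y^+|=O_P(\e n)$.

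\smallskip
{\it Vertices.} Suppose that $v\in P$ lies on no cycle. Then $v$ has an arc from $F^v$ and an arc to $(Y^+)^v$. Moreover $F^v\subset F$, because $X^v=X$, and $(Y^+)^v\subset Y^+$. Fix $M$ and condition on $D-v$. The expected number of such $v$ on the event $\{|F|\le M\e^{-2},\ |Y^+|\le M\e n\}$ is at most
\[
n\cdot\frac{KM}{\e^2n}\cdot KM\e=\frac{K^2M^2}\e .
\]
Hence $|P|=O_P(1/\e)$, and likewise $|P^*|=O_P(1/\e)$.

\smallskip
{\it Arcs.} For each $v\in P$ mark one outgoing arc. Take an arc of a cycle through $v$ if there is one, and otherwise the first arc of a path to $Z$ or to a cycle. Let $e=(v,u)$ be an unmarked arc with $v\in P$ and $u\in Y^+$. Deleting $e$ does not change $X$, and leaves $v$ in $X^+\cap Y^+$. It also leaves $u$ in $Y^+$, since a walk from $u$ that uses $e$ first reaches $v$. Thus
\[
v\in P(D-e)\subset P,\qquad u\in Y^+(D-e)\subset Y^+ .
\]
By Poisson size-biasing, the expected number of such arcs on the event $\{|P|\le M/\e,\ |Y^+|\le M\e n\}$ is at most $KM^2$. So $|P|+O_P(1)$ core arcs have their tail in $P$. By the mirror argument, $|P^*\setminus P|+O_P(1)$ core arcs have their head in $P^*\setminus P$.

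Every core arc outside the component of $Z$ is of one of these two kinds. Indeed, if its tail is not in $P$, then both its ends are in $X$ and its head is not in $Y$. So the excess of the core is at most $\ell+O_P(1)$. It is at least $\ell$, because the excess is the sum of $(\text{in-degree}-1)$ over the vertices. This proves (\ref{goal2}) and Theorem \ref{T2}.\qed

\medskip\noindent
{\bf 4.8. The corollaries.}

\begin{proof}[Proof of Corollary \ref{C1}]
For $D(n,p)$ apply Theorem \ref{T2}, with $x=y=\theta$ and $n_*=n$.

For $D(n,m)$ let $(n-1)p_\pm=1+\e\pm\e^{-1/4}n^{-1/2}$. We can couple the digraphs so that $D(n,p_-)\subset D(n,m)\subset D(n,p_+)$ with high probability. Passing from $p$ to $p_\pm$ changes $\mu_1$ by $O(\e^{3/4}\sqrt n)$ and $\mu_2$ by $O(\e^{7/4}\sqrt n)$. Both changes are negligible on our scales.

The giant of $D(n,p_-)$ lies in a component of $D(n,m)$. That component lies in the core of $D(n,m)$, which lies in the core of $D(n,p_+)$. Order and excess are non-decreasing along this chain. Its two ends have order $(4+o_P(1))\e^2n$, so the component in question is the largest. After normalization the two ends have the same limit law. As they are ordered in each coordinate, their difference tends to zero in probability, and the result follows.
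\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
We check (\ref{reg}). Let $\kappa^{(j)}$ denote the iterated kernels. By irreducibility, $\int\kappa(t,\cdot)\,dQ>0$ for almost every $t$. For such $t$ the set $S'=\{\sum_j\kappa^{(j)}(t,\cdot)>0\}$ has positive measure, and $\kappa=0$ a.e.\ on $S'\times(S\setminus S')$. Hence $\sum_j\kappa^{(j)}>0$ a.e.

By Skorokhod's theorem, uniformly chosen vertices for different $n$ can be coupled so that their types converge almost surely. On this probability space the matrices $nA$ become kernels that are bounded by some $K_0$ and converge a.e.\ to $\kappa$. So $nA^j\to\kappa^{(j)}$ in $L^1$ for each $j$.

Let $B$ consist of the vertices whose row or column sum is less than $\gamma$. If $\gamma>0$ is small, then $|B|\le n/(2K_0)$ for large $n$. Each vertex outside $B$ has at least $\gamma'n$ entries exceeding $\gamma/(2n)$ in its row, and as many in its column, where $\gamma'=\gamma/(2K_0)$. For a large constant $m$ and large $n$, all but $(\gamma'n)^2/2$ entries of $\sum_{j=1}^mA^j$ exceed $1/(mn)$. So the entries of $A(\sum_{j=1}^mA^j)A$ on $(V\setminus B)^2$ are at least a constant times $1/n$. This is (\ref{reg}) for a suitable $K$.
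\end{proof}

\end{document}
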